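\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\setlist{nolistsep}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{The hitting time of clique factors in expander graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study clique factors in random subgraphs of $(n,d,\lambda)$-graphs. For each $r\ge3$ we find $\eps>0$ with the following property. If $r\mid n$ and the edges of an $(n,d,\lambda)$-graph with $\lambda\le\eps d^{r-1}/n^{r-2}$ are revealed in random order, then with high probability a $K_r$-factor appears at the first moment when every vertex lies in a copy of $K_r$.

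In particular, if $\lambda=o(d^2/n)$, then $(2n\log n)^{1/3}/d$ is a sharp threshold for a triangle factor. Chen, Chen, Han and Zhao found the order of this threshold for $d=\Omega(n^{5/6}\log^{1/2}n)$ and asked how small $d$ can be. Our result shows that no assumption on $d$ is needed. For triangles, the assumption on $\lambda$ is best possible up to the constant.

The proof constructs an optimally spread distribution on the clique factors of a bijumbled graph, which also gives a short proof of a theorem of Morris. Using this distribution inside a small random set, we deduce the hitting time from the fractional expectation threshold theorem.
\end{abstract}

\section{Introduction}
A \emph{$K_r$-factor} of a graph is a partition of its vertex set into cliques of order $r$. Conditions that force such a factor have been studied since Corr\'adi and Hajnal~\cite{CH} and Hajnal and Szemer\'edi~\cite{HS} showed that minimum degree $(1-1/r)n$ suffices in an $n$-vertex graph with $r\mid n$.

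In the random graph $G(n,p)$, the order of the threshold for a $K_r$-factor was found by Johansson, Kahn and Vu~\cite{JKV}. The sharp threshold follows from Kahn's solution of Shamir's problem~\cite{Kahn1,Kahn2} and the couplings of Riordan~\cite{Riordan} and Heckel~\cite{Heckel}. Building on these works, Heckel, Kaufmann, M\"uller and Pasch~\cite{HKMP} determined the hitting time.

The same questions arise for pseudorandom graphs. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices, with $d>0$, in which all adjacency eigenvalues but the largest lie in $[-\lambda,\lambda]$. For $q\in(0,1]$, a graph is \emph{$(q,\beta)$-bijumbled} if all vertex sets $X,Y$ satisfy
\[
\bigl|e(X,Y)-q|X||Y|\bigr|\le\beta\sqrt{|X||Y|},
\]
where $e(X,Y)$ counts the adjacent pairs in $X\times Y$. By the expander mixing lemma, $(n,d,\lambda)$-graphs are $(d/n,\lambda)$-bijumbled. Improving a bound of Nenadov~\cite{Nenadov}, Morris proved the following theorem, which settled a conjecture of Krivelevich, Sudakov and Szab\'o~\cite{KSS}.

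\begin{theorem}[\cite{Morris}]\label{thm:morris}
For $r\ge3$ and $\alpha>0$ there is $\eps>0$ such that every $n$-vertex $(q,\beta)$-bijumbled graph $G$ with $r\mid n$, $\delta(G)\ge\alpha qn$ and $\beta\le\eps q^{r-1}n$ has a $K_r$-factor.
\end{theorem}

Let $G_p$ be the random subgraph of $G$ that keeps each edge independently with probability $p$. Following Krivelevich, Lee and Sudakov~\cite{KLS}, one measures the \emph{robustness} of a property of $G$ by the range of $p$ in which $G_p$ inherits it. For clique factors in dense graphs, see~\cite{ABC,PSSS}. Frieze and Krivelevich~\cite{FK} began the study of random subgraphs of $(n,d,\lambda)$-graphs in connection with Hamiltonicity. Chen, Chen, Han and Zhao~\cite{CCHZ} found the sharp threshold for Hamiltonicity when $\lambda=o(d)$ and $d/\log n\to\infty$, and Chen, Chen, Im and Wang~\cite{CCIW} have since determined the hitting time. For triangle factors, the strongest result we know of is the following.

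\begin{theorem}[\cite{CCHZ}]\label{thm:cchz}
There are $\eps,C>0$ such that the following holds for $(n,d,\lambda)$-graphs $G$ with $3\mid n$, $\lambda\le\eps d^2/n$ and $d\ge Cn^{5/6}\log^{1/2}n$. With high probability, $G_p$ has a triangle factor if $pd/(n\log n)^{1/3}\to\infty$, and has none if $pd/(n\log n)^{1/3}\to0$.
\end{theorem}

The condition on $\lambda$ allows degrees of order $n^{2/3}$, and the closing question of~\cite{CCHZ} asks for the least degree at which Theorem~\ref{thm:cchz} remains true. Our first result removes the degree assumption, and replaces the order of the threshold by the hitting time. The \emph{random subgraph process} on $G$ starts from the empty graph on $V(G)$ and adds the edges of $G$ in a uniformly random order.

\begin{theorem}\label{thm:triangle}
There is $\eps>0$ such that the following holds. Let $G$ be an $(n,d,\lambda)$-graph with $3\mid n$ and $\nu:=\lambda n/d^2\le\eps$, and let $\omega(n)\to\infty$.
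\begin{enumerate}
\item With high probability, the random subgraph process on $G$ has a triangle factor as soon as every vertex lies in a triangle.
\item If $(1-\nu)p^3d^3\ge2n(\log n+\omega(n))$, then with high probability $G_p$ has a triangle factor.
\item If $(1+\nu)p^3d^3\le2n(\log n-\omega(n))$, then with high probability $G_p$ has no triangle factor.
\end{enumerate}
\end{theorem}

Thus $(2n\log n)^{1/3}/d$ is a sharp threshold whenever $\lambda=o(d^2/n)$. The condition on $\lambda$ is optimal up to the value of $\eps$, because there are triangle-free $(n,d,\lambda)$-graphs with $\lambda=O(d^2/n)$; see Alon~\cite{Alon} and~\cite{KSS}.

Theorem~\ref{thm:triangle} is a special case of our main result, which treats all cliques and does not need regularity. Let $t_v$ be the number of copies of $K_r$ in $G$ that contain the vertex $v$.

\begin{theorem}\label{thm:main}
For $r\ge3$ and $\alpha\in(0,1]$ there is $\eps>0$ such that the following holds. Let $G$ be an $n$-vertex $(q,\beta)$-bijumbled graph with $r\mid n$, $\beta\le\eps q^{r-1}n$ and all degrees in $[\alpha qn,qn/\alpha]$.
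\begin{enumerate}
\item With high probability, the random subgraph process on $G$ has a $K_r$-factor as soon as every vertex lies in a copy of $K_r$.
\item Uniformly in $p\in[0,1]$,
\[
\PP[G_p\text{ has a $K_r$-factor}]=\exp\Bigl(-\sum_{v\in V(G)}\exp\bigl(-t_vp^{\binom r2}\bigr)\Bigr)+o(1).
\]
\end{enumerate}
\end{theorem}

The case $G=K_n$ is the hitting time theorem for graphs in~\cite{HKMP}. Our proof uses neither that theorem, nor Kahn's, nor Theorem~\ref{thm:morris}. Its first ingredient is the following strengthening of Theorem~\ref{thm:morris}. A random set $F$, or its distribution, is \emph{$\kappa$-spread} if $\PP[S\subseteq F]\le\kappa^{|S|}$ for every set $S$. We regard a $K_r$-factor as a set of cliques.

\begin{theorem}\label{thm:spread}
For $r\ge3$ and $\alpha\in(0,1]$ there are $\eps,C>0$ such that the following holds for all large $n$ divisible by $r$. If $G$ is an $n$-vertex $(q,\beta)$-bijumbled graph with $\delta(G)\ge\alpha qn$ and $\beta\le\eps q^{r-1}n$, then there is a $C/(q^{\binom r2}n^{r-1})$-spread distribution on the $K_r$-factors of $G$.
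\end{theorem}

In~\cite{CCHZ}, a spread distribution is built by iterative absorption, and the degree assumption is needed to keep very small random vertex sets pseudorandom. We avoid such sets. We choose linearly many disjoint copies of $K_{r-1}$ at random and join each to its common neighbours. The resulting bipartite graph contains a large expander, whose perfect matchings serve as an absorber, in the spirit of Montgomery's robustly matchable graphs~\cite{Montgomery}.

The theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} converts spreadness into a threshold, but loses a constant factor. Our second ingredient recovers this loss. Using the edges that arrive somewhat before the hitting time, together with a few later cliques, we cover every vertex outside a random set of density about $\rho$. We apply Theorem~\ref{thm:spread} to what is left. A given clique falls in the random set with probability $O(\rho^r)$, while passing to that set costs only a factor $O(\rho^{1-r})$ in the spread. We therefore gain a factor $O(\rho)$, and a small additional proportion of the edges completes the factor. The idea of counting the randomness of a vertex set towards the spread comes from the vortex argument of Pham, Sah, Sawhney and Simkin~\cite{PSSS}, which is also used in~\cite{CCHZ}.

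\medskip\noindent\textbf{Organization.}
Section~\ref{sec:pre} collects notation and tools. Section~\ref{sec:match} finds spread perfect matchings in bipartite expanders, and Section~\ref{sec:spread} proves Theorem~\ref{thm:spread}. Section~\ref{sec:couple} contains a coupling lemma for cliques. Theorems~\ref{thm:triangle} and~\ref{thm:main} are proved in Section~\ref{sec:hit}, and Section~\ref{sec:end} has some final remarks.

\section{Preliminaries}\label{sec:pre}
We write $V=V(G)$, $d(v,U)=|N(v)\cap U|$, and $N(x_1,\dots,x_i)$ for the common neighbourhood of $x_1,\dots,x_i$, which is $V$ when $i=0$. Throughout,
\[
h=\binom r2\qquad\text{and}\qquad T=q^hn^{r-1}.
\]
The notation $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $r$ and $\alpha$, unless a subscript indicates otherwise. Logarithms are natural.

We use Harris's inequality, which says that increasing events in a product space are positively correlated. We also use the sunflower lemma~\cite{ER}: among more than $r!k^r$ sets of size $r$, some $k$ have all their pairwise intersections equal. The next two lemmas can be found in~\cite[Chapter~2]{JLR}.

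\begin{lemma}[Chernoff's bound]\label{lem:chernoff}
If $X$ is binomial or hypergeometric with mean $\mu$, then $\PP[|X-\mu|\ge\gamma\mu]\le2e^{-\gamma^2\mu/3}$ for $0<\gamma\le1$, and $\PP[X\ge t]\le(e\mu/t)^t$ for $t>0$.
\end{lemma}

\begin{lemma}[Janson's inequality]\label{lem:janson}
Let $E_1,\dots,E_m\subseteq E(G)$ be nonempty, and let $X$ count the $i$ with $E_i\subseteq E(G_p)$. Put $\mu=\EE X$ and $\overline\Delta=\sum_{(i,j):E_i\cap E_j\ne\emptyset}p^{|E_i\cup E_j|}$. For $0\le k\le\mu$,
\[
\PP[X\le k]\le\exp\Bigl(-\frac{\mu}{\overline\Delta}\bigl(\mu-k-k\log(\mu/k)\bigr)\Bigr),
\]
where $k\log(\mu/k)$ is read as $0$ when $k=0$.
\end{lemma}

\begin{theorem}[\cite{FKNP}]\label{thm:fknp}
There is an absolute constant $C_0$ with the following property. Let $\mathcal F$ be a family of subsets of a finite set, each of size at most $n$, that supports a $\kappa$-spread distribution. If each element is selected independently with probability $\pi\ge C_0\kappa\log n$, then the selected set contains a member of $\mathcal F$ with probability $1-o(1)$ as $n\to\infty$.
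\end{theorem}

\begin{theorem}[Haxell~\cite{Haxell}]\label{thm:haxell}
Let $A,B$ be disjoint sets, and consider a hypergraph whose edges each consist of one vertex of $A$ and $r-1$ vertices of $B$. Suppose that for all nonempty $A'\subseteq A$ and all $B'\subseteq B$ with $|B'|\le(2r-3)(|A'|-1)$, some edge meets $A'$ and avoids $B'$. Then some matching covers $A$.
\end{theorem}

We finish with some standard facts about bijumbled graphs. Call a vertex $v$ \emph{$U$-atypical} if $|d(v,U)-q|U||\ge q|U|/2$.

\begin{lemma}\label{lem:basic}
Let $G$ be an $n$-vertex $(q,\beta)$-bijumbled graph.
\begin{enumerate}
\item For nonempty $U\subseteq V$ and $t>0$, at most $2\beta^2|U|/t^2$ vertices $v$ have $|d(v,U)-q|U||\ge t$. In particular, at most $8\beta^2/(q^2|U|)$ vertices are $U$-atypical.
\item If $r\ge3$, $\delta(G)\ge\alpha qn$, $\beta\le\frac12\sqrt\alpha\,q^{r-1}n$ and $n$ is large, then $q\ge n^{-1/(2r-3)}$. In particular, $q^{r-1}n\ge n^{1/3}$.
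\end{enumerate}
\end{lemma}
\begin{proof}
The set $X$ of vertices deviating by at least $t$ in a given direction satisfies $t|X|\le\beta\sqrt{|X||U|}$, which gives (i). For (ii) we may assume $q\le1/2$. The pair $\{v\},N(v)$ shows that $\beta\ge(1-q)\sqrt{d(v)}\ge\frac12\sqrt{\alpha qn}$. Hence $q^{2r-3}n\ge1$.
\end{proof}

\begin{lemma}[Counting lemma]\label{lem:count}
Let $\eps\ll\eta,1/t$. If $G$ is $(q,\beta)$-bijumbled and $\beta\le\eps q^{t-1}|U|$, then the number $k_t(U)$ of ordered $t$-cliques in $U$ is $(1\pm\eta)q^{\binom t2}|U|^t$.
\end{lemma}
\begin{proof}
This is immediate for $t\le2$. For $t\ge3$ we use induction, with $\eps\ll\eta'\ll\eta,1/t$, and the identity $k_t(U)=\sum_{x\in U}k_{t-1}(N(x)\cap U)$. A vertex with $d(x,U)=(1\pm\eta')q|U|$ contributes $(1\pm\eta')^tq^{\binom t2}|U|^{t-1}$. By Lemma~\ref{lem:basic}, the number of other vertices is at most $2(\eps/\eta')^2q^{2t-4}|U|\le\eta'q^{t-1}|U|$. Each of them contributes at most $k_{t-1}(U)\le2q^{\binom{t-1}2}|U|^{t-1}$. Summing proves the lemma.
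\end{proof}

When $\beta\le\eps q^{r-1}n$, the lemma counts $r$-cliques in sets of size at least $\gamma n$, and smaller cliques in sets of size at least $\gamma qn$, provided that $\eps\ll\gamma,\eta,1/r$.

\section{Spread perfect matchings from edge expansion}\label{sec:match}
Pham, Sah, Sawhney and Simkin~\cite{PSSS} obtained spread perfect matchings in dense bipartite graphs by letting each vertex pick a bounded number of random neighbours. We show that their construction also works in expanders of polynomial degree.

\begin{lemma}\label{lem:match}
Let $1/m\ll1/C\ll\gamma,1/K\le1$ and $D\ge m^{1/3}$. Let $B$ be a bipartite graph with parts of size $m$ and maximum degree at most $KD$. Suppose that whenever $X,S$ lie in different parts and $|S|<|X|\le(m+1)/2$, at least $\gamma D|X|$ edges join $X$ to vertices outside $S$. Then there is a $(C/D)$-spread distribution on the perfect matchings of $B$.
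\end{lemma}
\begin{proof}
Taking $|X|=1$ shows that $\delta(B)\ge\gamma D$. Choose an integer $k$ with $1/C\ll1/k\ll\gamma,1/K$. Let every vertex pick $k$ neighbours uniformly and independently, with repetition, and let $B'$ be the graph of picked edges.

Suppose that $B'$ has no perfect matching. By Hall's theorem, some set $X$ within one part has exactly $|X|-1$ neighbours in $B'$. Its $m-|X|+1$ non-neighbours in the other part also violate Hall's condition. So there is a set $X$ within one part, of size $s\le(m+1)/2$, such that the set $S$ of vertices picked by $X$ is smaller than $X$. Take $X$ minimal with this property. Then the edges picked by $X$ form a connected graph on $X\cup S$, which has a spanning tree with $j\le2s$ edges. Root this tree in $X$.

There are at most $2m(4KD)^j$ rooted subtrees of $B$ with $j$ edges, and the rooted tree determines $X$ and $S$. There are at most $k^j$ ways to specify which picks of $X$ produce the tree edges, and these picks do so with probability at most $(\gamma D)^{-j}$. The other $ks-j$ picks of $X$ must all fall in $S$. Their probabilities of missing $S$ sum to at least $k\gamma s/K-2s$, and each falls in $S$ with probability at most $s/(\gamma D)$. So they all fall in $S$ with probability at most
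\[
\phi_s=\begin{cases}(\gamma\sqrt D)^{-(k-2)s}&\text{if }s\le\sqrt D,\\ e^{-(k\gamma/K-2)s}&\text{if }s>\sqrt D.\end{cases}
\]
As $\sqrt D\ge m^{1/6}$ and $k$ is large, the probability that $B'$ has no perfect matching is at most
\[
2m\sum_{s\ge1}2s\,(4Kk/\gamma)^{2s}\phi_s\le1/2.
\]

Condition on $B'$ having a perfect matching, and select one. Disjoint edges of $B$ belong to $B'$ independently before the conditioning, each with probability at most $2k/(\gamma D)$. Hence $t\ge1$ given disjoint edges are all selected with probability at most $2(2k/(\gamma D))^t\le(C/D)^t$.
\end{proof}

\section{Spread clique factors}\label{sec:spread}
In this section we prove Theorem~\ref{thm:spread}. Let $G$ be as in that theorem, where
\[
1/n\ll\eps\ll\delta\ll\theta\ll1/K\ll\alpha,1/r.
\]
Put $\sigma=1/(5r)$, $D=q^{r-1}n$ and $J=q^{\binom{r-1}2}n^{r-2}$, so that $T=JD$. We may assume that $\beta=\eps D$. By Lemma~\ref{lem:basic}, $D\ge n^{1/3}$.

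Fix a set $A$ of $\lfloor\sigma n\rfloor$ vertices such that every vertex has at least $\alpha qn/2$ neighbours outside $A$. A random set works, by Chernoff's bound. Let
\[
W=\{z\in V\setminus A:d(z)\le2qn\}.
\]
A vertex of degree above $2qn$ is $V$-atypical, so $|V\setminus W|\le2\sigma n$.

\subsection{Common neighbourhoods of cliques}
A \emph{chain} of length $i$ is an ordered clique $(x_1,\dots,x_i)$ in $A$ with $|N(x_1,\dots,x_j)|\le(2q)^jn$ for all $j\le i$. A \emph{base} is a chain of length $r-1$. The \emph{neighbours} of a base are the common neighbours of its vertices, and there are at most $2^{r-1}D$ of them. By definition, for $0\le i\le r-1$,
\begin{equation}\label{eq:chains}
\text{there are $O\bigl(q^{\binom i2}n^i\bigr)$ chains of length $i$, and each extends to $O\bigl(Jn/(q^{\binom i2}n^i)\bigr)$ bases.}
\end{equation}
For $1\le i\le r-1$ we have $2r-3-i\ge i-1$. So Lemma~\ref{lem:basic} shows, for any $\gamma>0$, that
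\begin{equation}\label{eq:atyp}
\text{if $|U|\ge\gamma q^{i-1}n$, then at most $8\eps^2\gamma^{-1}q^{i-1}n$ vertices are $U$-atypical.}
\end{equation}

\begin{lemma}\label{lem:bases}
The following statements hold.
\begin{enumerate}
\item Every $U\subseteq A$ with $|U|\ge|A|/2$ contains $\Omega(Jn)$ bases.
\item If $S\subseteq W$ and $|S|\ge\delta n$, then at most $\eps Jn$ bases have fewer than $(q/2)^{r-1}|S|$ neighbours in $S$.
\item If $S\subseteq W$ and $|S|\le\theta^3n$, then at most $\eps J|S|$ bases have at least $\theta^2D/2$ neighbours in $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $x_1,\dots,x_i$, write $U_i=U\cap N(x_1,\dots,x_i)$ and $S_i=S\cap N(x_1,\dots,x_i)$.

(i) Successively choose $x_i\in U_{i-1}$ that is neither $U_{i-1}$-atypical nor $N(x_1,\dots,x_{i-1})$-atypical. This produces a chain with $|U_i|\ge(q/2)^i|U|$. By~\eqref{eq:atyp}, at least half of $U_{i-1}$ is available at step $i$. The product of the numbers of choices is $\Omega(Jn)$.

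(ii) For such a base, let $i\ge1$ be least with $|S_i|<(q/2)^i|S|$. Then $x_i$ is $S_{i-1}$-atypical. Given the earlier vertices, \eqref{eq:atyp} leaves $O(\eps^2\delta^{-1}q^{i-1}n)$ choices for it. By~\eqref{eq:chains}, there are $O(\eps^2\delta^{-1}Jn)$ such bases in all.

(iii) Let $a_i=2^{i-r}\theta^2q^in$. Then $a_0>|S|$, $a_i=2qa_{i-1}$ and $a_{r-1}=\theta^2D/2$. For such a base, let $i\ge1$ be least with $|S_i|\ge a_i$. Then $d(x_i,S_{i-1})-q|S_{i-1}|\ge a_i/2$. Given the earlier vertices, Lemma~\ref{lem:basic} and $\beta\le\eps q^in$ leave $O(\eps^2\theta^{-4}|S_{i-1}|)$ choices for $x_i$. Summing over the chains of length $i-1$ and using Lemma~\ref{lem:count} (with $k_0=1$), we have
\[
\sum_{(x_1,\dots,x_{i-1})}|S_{i-1}|\le\sum_{z\in S}k_{i-1}(N(z))=O\bigl(|S|q^{\binom i2}n^{i-1}\bigr).
\]
By~\eqref{eq:chains}, there are $O(\eps^2\theta^{-4}J|S|)$ such bases in all.
\end{proof}

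\subsection{Absorbing lemma}
Let $m_0=\lfloor\sigma n/(2r)\rfloor$. Form a set $M$ of $m_0$ bases one at a time, choosing each uniformly among the bases that are vertex-disjoint from the earlier ones. By Lemma~\ref{lem:bases}(i), there are always $\Omega(Jn)$ choices. So for a fixed family $\mathcal B$ of bases, $|M\cap\mathcal B|$ is dominated by a binomial variable of mean $O(|\mathcal B|/J)$, and
\begin{equation}\label{eq:tail}
\PP[|M\cap\mathcal B|\ge t]\le\Bigl(O\Bigl(\frac{|\mathcal B|}{Jt}\Bigr)\Bigr)^t\qquad(t>0).
\end{equation}
Let $B$ be the bipartite graph that joins each member of $M$ to its neighbours in $W$. Every edge of $B$ corresponds to an $r$-clique of $G$.

\begin{lemma}\label{lem:B}
With high probability, $B$ has the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item Its maximum degree is at most $KD$.
\item For every $S\subseteq W$ with $|S|\ge\delta n$, all but at most $\delta n/2$ members of $M$ have at least $2^{1-r}D|S|/n$ neighbours in $S$.
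\item If $X\subseteq M$ and $S\subseteq W$ have size at most $\delta n$, then $e_B(X,S)\le\theta^2D\max\{|X|,|S|\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:count}, each $z\in W$ is a neighbour of $O(JD)$ bases. By~\eqref{eq:tail}, (B1) fails with probability at most $n(O(1/K))^{KD}=o(1)$. By Lemma~\ref{lem:bases}(ii) and~\eqref{eq:tail}, (B2) fails with probability at most $2^n(O(\eps/\delta))^{\delta n/2}=o(1)$.

For (B3) there are too many sets $S$ for a union bound. We replace $S$ by a superset determined by a small fingerprint, as in the container method~\cite{KW}. Suppose that $X,S$ violate (B3). After repeatedly deleting vertices of small degree, we may assume that $B[X,S]$ is nonempty and has minimum degree at least $\theta^2D/2$. Put $x=|X|$, so that $\theta^2D/2\le x\le\delta n$.

Sample the members of $X$ with probability $D^{-1/2}$. By Chernoff's bound, there is $F\subseteq X$ with $|F|\le2x/\sqrt D$ such that every vertex of $S$ is a neighbour of at least $\theta^2\sqrt D/4$ members of $F$. Let $S_F\supseteq S$ be the set of all vertices of $W$ with this property. It depends only on $F$ and $G$, and
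\[
|S_F|\le\frac{|F|\cdot2^{r-1}D}{\theta^2\sqrt D/4}\le\frac{2^{r+2}x}{\theta^2}\le\theta^3n.
\]
Let $\mathcal B_F$ be the family of bases with at least $\theta^2D/2$ neighbours in $S_F$. Then $X\subseteq M\cap\mathcal B_F$.

Now fix $x$ and any set $F$ of at most $2x/\sqrt D$ bases. Lemma~\ref{lem:bases}(iii) and~\eqref{eq:tail} give $\PP[|M\cap\mathcal B_F|\ge x]\le(O(\eps/\theta^2))^x\le4^{-x}$. There are at most $n^{2rx/\sqrt D}\le2^x$ choices of $F$. So (B3) fails with probability at most $\sum_{x\ge\theta^2D/2}2^{-x}=o(1)$.
\end{proof}

\begin{lemma}[Absorbing lemma]\label{lem:absorb}
If \textup{(B1)--(B3)} hold, then there are $M'\subseteq M$ and $Z_0\subseteq W'\subseteq W$ with the following properties, where $m=|M'|$.
\begin{enumerate}
\item $m\ge m_0/2$, $|W\setminus W'|\le\sigma n$ and $|Z_0|\le m/2$.
\item Every vertex of $G$ has at least $\alpha qn/4$ neighbours outside $A\cup Z_0$.
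\item Whenever $Z_0\subseteq Z\subseteq W'$ and $|Z|=m$, there is an $O_\delta(1/D)$-spread distribution on the perfect matchings of $B[M',Z]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Repeatedly delete from $B$ a vertex of current degree less than $\theta D$, and let $M',W'$ be the sets that remain. At most $\theta Dn$ edges are lost. If more than $m_0/2$ members of $M$ were deleted, then (B2) with $S=W$ would show that $\Omega(Dn)$ edges were lost. The same would follow from (B2) with $S=W\setminus W'$ if $|W\setminus W'|>\sigma n$. As $\theta$ is small, neither happens.

Put each vertex of $W'$ into $Z_0$ independently with probability $m/(4n)$, which is $\Omega(1)$ and at most $1/4$. By Chernoff's bound, we can fix an outcome in which (i) and (ii) hold and every member of $M'$ has at least $\theta Dm/(8n)\ge2\theta^2D$ neighbours in $Z_0$.

For $Z$ as in (iii), the graph $B[M',Z]$ has minimum degree at least $2\theta^2D$. Let $X,S$ lie in different parts of it, with $|S|<|X|\le(m+1)/2$, and let $\overline S$ be the complement of $S$ in its part. If $|X|\le\delta n$, then (B3) gives $e_B(X,\overline S)\ge\theta^2D|X|$. Otherwise both $X$ and $\overline S$ have size at least $\delta n$, and (B2) gives
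\[
e_B(X,\overline S)\ge(\delta n/2)\,2^{1-r}\delta D\ge2^{-r}\delta^2D|X|.
\]
So Lemma~\ref{lem:match} applies with $\gamma=2^{-r}\delta^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spread}}
\begin{proof}
Sample $M$ conditioned on (B1)--(B3), and apply Lemma~\ref{lem:absorb}. Put $U_0=V\setminus(V(M')\cup Z_0)$ and $X=U_0\setminus W'$. Then $|X|\le3\sigma n\le\ell$, where $\ell=n/r-m$. We remove $\ell$ disjoint $r$-cliques from $U_0$, one at a time, and write $U_j$ for the set left after $j$ steps. Note that $|U_j|\ge|U_\ell|=m-|Z_0|\ge m/2$.

At step $j$ we first choose a \emph{pivot}. If $X\cap U_{j-1}$ is nonempty, the pivot is a vertex of this set with the fewest neighbours in $U_{j-1}$. Otherwise it is a vertex of $U_{j-1}$ with the most neighbours in $U_{j-1}$. We then remove a uniformly random $r$-clique of $G[U_{j-1}]$ that contains the pivot.

Let $a=q\min\{\alpha n,m\}/4=\Omega(qn)$. We claim that the pivot $v$ of step $j$ has $d(v,U_{j-1})\ge a/2$. A vertex with fewer than $a$ neighbours in $U_{j-1}$ is $U_{j-1}$-atypical, so there are at most $16\beta^2/(q^2m)\le\eps qn$ such vertices. This proves the claim if $v\notin X$. Suppose that $v\in X$ and $d(v,U_{j-1})<a$, and let $i$ be least with $d(v,U_i)<a$. By Lemma~\ref{lem:absorb}(ii), $i\ge1$. Since $v$ was a candidate at steps $i+1,\dots,j$, the pivots of these steps all have fewer than $a$ neighbours in $U_{j-1}$. Hence $j-i\le\eps qn$, and
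\[
d(v,U_{j-1})\ge d(v,U_{i-1})-r(j-i)\ge a/2,
\]
as claimed. By Lemma~\ref{lem:count}, every step therefore has $\Omega(T)$ choices.

As $\ell\ge|X|$, we have $U_\ell\subseteq W'$. So $Z=Z_0\cup U_\ell$ is as in Lemma~\ref{lem:absorb}(iii), and we sample a perfect matching of $B[M',Z]$ from the distribution given there. Its edges and the $\ell$ removed cliques form a $K_r$-factor of $G$.

To bound the spread, fix $t\ge1$ disjoint $r$-cliques. For each of them, specify either that it is a removed clique, or that it comes from the matching and which of its vertices lies in $Z$. There are $(r+1)^t$ specifications. Consider one in which $s$ cliques come from the matching.
\begin{itemize}
\item The $s$ specified $(r-1)$-sets are all vertex sets of members of $M$ with probability at most $2\bigl(m_0(r-1)!/\Omega(Jn)\bigr)^s=2(O(1/J))^s$. The factor $2$ accounts for the conditioning.
\item Given $M$, the other $t-s$ cliques are all removed with probability at most $(O(1/T))^{t-s}$. Indeed, whenever the pivot lies in one of them, that very clique must be chosen, and this must happen $t-s$ times.
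\item Given $M$ and the removed cliques, the $s$ specified edges lie in the matching with probability at most $(O_\delta(1/D))^s$.
\end{itemize}
Since $JD=T$, the factor contains all $t$ cliques with probability at most $(O_\delta(1/T))^t$.
\end{proof}

\section{Sparse clique coupling}\label{sec:couple}
In this section and the next, $G$ is as in Theorem~\ref{thm:main}, with $1/n\ll\eps\ll\alpha,1/r$. We may assume that $\beta=\eps q^{r-1}n$. Put
\[
p_0=(\log n/T)^{1/h}=q^{-1}n^{-2/r}\log^{1/h}n.
\]
By Lemma~\ref{lem:basic}(ii), $p_0\le n^{-1/r+o(1)}$. From now on, a \emph{clique} has $r$ vertices unless stated otherwise.

When $r=3$, a few edges may lie in so many triangles that these triangles are far from independent. We first discard such edges.

\begin{lemma}\label{lem:light}
There is a spanning subgraph $G^*$ of $G$ with the following properties.
\begin{enumerate}
\item $G^*$ is $(q,2\beta)$-bijumbled and $\delta(G^*)\ge\alpha qn/2$.
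\item Every vertex lies in $O(n^{-1/6}T)$ cliques of $G$ that are not cliques of $G^*$.
\item If $0<p\le p_0\log n$ and $2\le s\le r-1$, then every set of $s$ vertices lies in at most $n^{-1/13}p^{\binom s2-h}$ cliques of $G^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $r\ge4$ take $G^*=G$. An $s$-set containing $v$ lies in at most $k_{r-s}(N(v))=O\bigl(q^{\binom{r-s}2}(qn)^{r-s}\bigr)$ cliques. Since $h-\binom s2=\binom{r-s}2+s(r-s)$, the product of this bound with $p^{h-\binom s2}$ is at most
\[
n^{o(1)}\bigl(qn^{1/r}\bigr)^{-(s-1)(r-s)}\le n^{-\frac{(r-2)(r-3)}{r(2r-3)}+o(1)}\le n^{-1/10+o(1)}.
\]
Here we used $q\ge n^{-1/(2r-3)}$ and $(s-1)(r-s)\ge r-2$.

For $r=3$, delete every edge $uv$ with $|N(u,v)|>q^2n^{5/4}$. Then (iii) holds, as $q^2n^{5/4}p^2\le n^{-1/12+o(1)}$. Let $H_v$ be the set of vertices joined to $v$ by a deleted edge. Lemma~\ref{lem:basic}, with $U=N(v)$ and $t=q^2n^{5/4}/2$, gives
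\[
|H_v|\le8\eps^2d(v)n^{-1/2}\le qn^{1/2}\le n^{-1/6}q^2n\le\beta.
\]
So $e(X,Y)$ drops by at most $\beta\min\{|X|,|Y|\}$, and (i) follows. At most $d(v)\,n^{-1/6}q^2n=O(n^{-1/6}T)$ triangles at $v$ lose their edge opposite $v$. At most $e(H_v,N(v))\le q|H_v|d(v)+\beta\sqrt{|H_v|d(v)}=O(n^{-1/4}T)$ lose an edge at $v$. This proves (ii).
\end{proof}

The cliques of $G^*$ are called \emph{light}, and we write $G^*_p=G^*\cap G_p$. Let $L=2^rr!(39r)^r$. A subgraph $F$ of $G^*$ is \emph{thin} if every light clique $Q$ shares an edge with at most $L$ cliques of the graph $F\cup Q$, counting $Q$ itself. Subgraphs of thin graphs are thin, and any two vertices of a thin graph lie in at most $L$ common cliques.

\begin{lemma}\label{lem:tails}
Let $p\le p_0\log n$. Let $\mathcal A$ be a family of light cliques, let $X$ count its members in $G_p$, and put $\mu=|\mathcal A|p^h$.
\begin{enumerate}
\item $G^*_p$ is thin with probability at least $1-n^{-2r}$.
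\item $\PP[X\le k]\le\exp\bigl(-(1-2^rn^{-1/13})(\mu-k-k\log(\mu/k))\bigr)$ for $0\le k\le\mu$.
\item $\PP[X\ge t\text{ and $G^*_p$ is thin}]\le(eL\mu/t)^{t/L}$ for $t>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $Q$ witnesses that $G^*_p$ is not thin. Then more than $r!(39r)^r$ cliques of $G^*_p\cup Q$ meet $Q$ in the same set of at least two vertices. By the sunflower lemma, $39r$ of them pairwise intersect in one set $S$, with $2\le|S|\le r-1$. Their vertices outside $S$ avoid $Q$, so all their edges not inside $S$ belong to $G_p$. By Lemma~\ref{lem:light}(iii), the expected number of such configurations is at most $n^r(n^{-1/13})^{39r}=n^{-2r}$.

(ii) Lemma~\ref{lem:light}(iii) gives $\overline\Delta\le(1+2^rn^{-1/13})\mu$ in Janson's inequality.

(iii) On this event we can greedily find $j=\lceil t/L\rceil$ edge-disjoint members of $\mathcal A$ in $G_p$. This has probability at most $\mu^j/j!\le(eL\mu/t)^j$. We may assume that $eL\mu\le t$, and the bound follows.
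\end{proof}

The next proof is Riordan's thinning argument~\cite{Riordan}, which was adapted to triangles in expanders in~\cite{CCHZ}. Here thinness takes the place of a list of forbidden configurations.

\begin{lemma}[Coupling lemma]\label{lem:couple}
Let $p\le p_0$, and let $\mathcal H$ contain each light clique independently with probability $\pi=p^h/(4L+4)$. There is a coupling under which, with probability at least $1-n^{-r}$, every member of $\mathcal H$ is a clique of $G^*_p$.
\end{lemma}
\begin{proof}
Let $E_1,E_2,\dots$ be the edge sets of the light cliques. For $F\subseteq E(G^*)$ define
\[
w_j(F)=\sum_{i:E_i\cap E_j\ne\emptyset}p^{|E_i\setminus(E_j\cup F)|},
\]
which is increasing in $F$. Let $G'$ be an independent copy of $G^*_p$. Given $G^*_p$, the expected number of cliques of $G^*_p\cup G'\cup E_j$ that share an edge with $E_j$ is $w_j(G^*_p)$. The graph $G^*_p\cup G'$ is distributed as $G^*_{2p-p^2}$. By Lemma~\ref{lem:tails}(i) and Markov's inequality, with probability at least $1-n^{-r}$ its conditional probability of not being thin is at most $n^{-r}$. In that case
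\begin{equation}\label{eq:w}
w_j(F)\le L+1\quad\text{for all $j$ and all }F\subseteq E(G^*_p).
\end{equation}

Mark each index independently with probability $c=1/(2L+2)$. Let $A_j$ be the event that $j$ is marked and $E_j\subseteq E(G^*_p)$. We treat the indices in order. At step $j$, let $\pi_j$ be the probability of $A_j$ given the history so far. If $\pi_j\ge\pi$, then with probability $\pi/\pi_j$ we test whether $A_j$ holds, and we put the $j$th clique in $\mathcal H$ exactly when the test is made and succeeds. If $\pi_j<\pi$, we put it in $\mathcal H$ with probability $\pi$, without a test. In both cases it is included with conditional probability $\pi$, so $\mathcal H$ has the right law. It remains to show that~\eqref{eq:w} rules out the second case.

Let $F$ be the union of the $E_i$ whose tests succeeded before step $j$, and condition on these successes. The other edges and marks remain independent. For the other indices $i$, the event $A_i$ becomes the event $A_i'$ that $i$ is marked and $E_i\setminus F\subseteq E(G^*_p)$. Among the indices of failed tests, let $I_1$ consist of those $i$ for which $E_i$ meets $E_j\setminus F$, and let $I_0$ consist of the rest. For $s=0,1$, let $\mathcal D_s$ be the event that no $A_i'$ with $i\in I_s$ holds. Then $\mathcal D_0$ is decreasing and independent of $A_j'$, while $A_j'\setminus\mathcal D_1$ is increasing. By Harris's inequality,
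\begin{align*}
\pi_j=\PP[A_j'\mid\mathcal D_0\cap\mathcal D_1]&\ge\PP[A_j'\cap\mathcal D_1\mid\mathcal D_0]\ge\PP[A_j']-\sum_{i\in I_1}\PP[A_j'\cap A_i']\\
&\ge cp^{|E_j\setminus F|}\bigl(1-cw_j(F)\bigr).
\end{align*}
Under~\eqref{eq:w}, this is at least $cp^h/2=\pi$.
\end{proof}

\section{Hitting time for clique factors}\label{sec:hit}
Fix constants
\[
1/n\ll\eps\ll\delta\ll\xi\ll\rho\ll\zeta\ll\eta\ll b\ll\alpha,1/r.
\]
Give the edges of $G$ independent uniform labels in $[0,1]$, and let $G_p$ consist of the edges with label at most $p$. As $p$ increases, this is the random subgraph process. Let $\tau$ be the least $p$ for which every vertex lies in a clique of $G_p$. Our aim is to find a $K_r$-factor in $G_\tau$.

\subsection{The critical window}
By Lemma~\ref{lem:count}, $bT\le t_v\le T/b$ for all $v$. Let $f(p)=\sum_v\exp(-t_vp^h)$, and define $p_1<p_2<p_3$ by
\[
f(p_1)=n^{2\eta},\qquad f(p_2)=n^{\eta},\qquad f(p_3)=n^{-\eta}.
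\]
Since $n\exp(-Tp^h/b)\le f(p)\le n\exp(-bTp^h)$, every $p\in[p_1,p_3]$ satisfies
\begin{equation}\label{eq:window}
\frac b2p_0^h\le p^h\le\frac2bp_0^h\qquad\text{and}\qquad\frac{b^2}2\log n\le t_vp^h\le\frac2{b^2}\log n.
\end{equation}
Also $n^{-\eta}=f(p_2)/f(p_1)\ge\exp(-T(p_2^h-p_1^h)/b)$. Hence $b\eta p_0^h\le p_2^h-p_1^h\le(2h/b)p_0^{h-1}(p_2-p_1)$, and so
\begin{equation}\label{eq:gap}
p_2-p_1\ge\eta^2p_0.
\end{equation}
For $I\subseteq V$, let $\mathcal A_I$ be the family of light cliques that meet $I$. If $|I|$ is bounded and $p\in[p_1,p_3]$, then Lemma~\ref{lem:light}(ii) and (iii) give
\begin{equation}\label{eq:mean}
|\mathcal A_I|p^h=\sum_{v\in I}t_vp^h+o(1).
\end{equation}

As is usual for hitting times (compare~\cite{Kahn2,CCIW}), the vertices in few cliques are treated separately. Let $\Lambda$ be the set of vertices that lie in at most $\zeta\log n$ cliques of $G^*_{p_1}$. Call two distinct vertices $u,v$ \emph{near} if there is a sequence of at most four cliques of $G^*_{p_3}$ in which consecutive cliques intersect, the first contains $u$ and the last contains $v$.

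\begin{lemma}\label{lem:typical}
With high probability, the following statements hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $G^*_{p_3}$ is thin, every vertex lies in at most $\log^2n$ of its cliques, and $\Delta(G_{p_3})\le n^{1-1/r}$.
\item $|\Lambda|\le n^{4\eta}$, every clique of $G_{p_3}$ that meets $\Lambda$ is light, and no two vertices of $\Lambda$ are near.
\item Every set of at least $\delta^2n$ vertices contains a clique of $G^*_{p_1}$.
\item Every set $S$ of at most $\delta n$ vertices meets at most $\rho^{r+1}|S|\log n$ cliques of $G^*_{p_1}$ in two or more vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
(P1) By Lemma~\ref{lem:tails}(i), (iii) and~\eqref{eq:window}, the first two assertions hold with probability at least $1-2n^{-2r}$. The third follows from Chernoff's bound, as the expected degrees are at most $n^{1-2/r+o(1)}$.

(P2) Let $|I|\in\{1,2\}$. If $I\subseteq\Lambda$, then at most $2\zeta\log n$ members of $\mathcal A_I$ lie in $G_{p_1}$. Since $\zeta\ll\eta,b$, Lemma~\ref{lem:tails}(ii), \eqref{eq:window} and~\eqref{eq:mean} give
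\[
\PP[I\subseteq\Lambda]\le n^\eta\prod_{v\in I}\exp(-t_vp_1^h).
\]
Thus $\EE|\Lambda|\le n^{3\eta}$, and Markov's inequality gives the bound on $|\Lambda|$.

The event $I\subseteq\Lambda$ is preserved when labels are increased. The presence of a clique in $G_{p_3}$ and the nearness of two vertices are preserved when labels are decreased. So by Harris's inequality and Lemma~\ref{lem:light}(ii), the expected number of cliques of $G_{p_3}$ that meet $\Lambda$ and are not light is at most $n^{3\eta-1/6+o(1)}=o(1)$. By the probability bound in (P1), the expected number of vertices near a given vertex is $O(\log^8n)$. By Harris's inequality again, the expected number of near pairs in $\Lambda$ is at most
\[
\sum_un^\eta\exp(-t_up_1^h)\,n^{-b^2/2}\,O(\log^8n)=O\bigl(n^{3\eta-b^2/2}\log^8n\bigr)=o(1).
\]

(P3) By Lemma~\ref{lem:count} applied to $G^*$, such a set contains $\Omega(\delta^{2r}nT)$ light cliques. By Lemma~\ref{lem:tails}(ii), none of them lies in $G_{p_1}$ with probability at most $\exp(-\Omega(b\delta^{2r}n\log n))=o(2^{-n})$.

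(P4) Fix a nonempty $S$. In $G$ we have $e(S,S)\le2\delta qn|S|$, so at most $2\sqrt\delta|S|$ vertices $v\in S$ have $d(v,S)>\sqrt\delta qn$. Together they lie in at most $2\sqrt\delta|S|T/b\le\xi T|S|/2$ cliques. For any other $v\in S$, the number of cliques containing $v$ and a second vertex of $S$ is at most
\[
k_{r-1}(N(v))-k_{r-1}(N(v)\setminus S)\le\xi T/2,
\]
by Lemma~\ref{lem:count}. So at most $\xi T|S|$ cliques of $G$ meet $S$ twice. By Lemma~\ref{lem:tails}(iii), the probability that $G^*_{p_1}$ is thin and $S$ violates (P4) is at most
\[
\Bigl(\frac{2eL\xi}{b\rho^{r+1}}\Bigr)^{\rho^{r+1}|S|\log n/L}\le n^{-2|S|}.
\]
The sum of these bounds over all nonempty $S$ is $o(1)$.
\end{proof}

\begin{lemma}\label{lem:poisson}
Uniformly in $p$, we have $\PP[\tau\le p]=e^{-f(p)}+o(1)$. In particular, $p_2<\tau\le p_3$ with high probability.
\end{lemma}
\begin{proof}
By monotonicity we may assume that $p\in[p_1,p_3]$. Let $X$ count the vertices in no clique of $G^*_p$. These vertices belong to $\Lambda$. So when (P2) holds, $\tau\le p$ is equivalent to $X=0$.

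Fix $j\ge1$. For a $j$-set $I$, the probability that no member of $\mathcal A_I$ lies in $G_p$ is $(1+o(1))\prod_{v\in I}\exp(-t_vp^h)$. This follows from~\eqref{eq:mean}, with Lemma~\ref{lem:tails}(ii) for the upper bound and Harris's inequality for the lower bound $(1-p^h)^{|\mathcal A_I|}$. Each summand of $f(p)$ is at most $n^{-b^2/2}$. Therefore $\EE X=(1+o(1))f(p)$ and, for $j\ge2$,
\[
\EE[X(X-1)\cdots(X-j+1)]=(1+o(1))f(p)^j+o\bigl(f(p)^{j-1}\bigr).
\]
Passing to a subsequence, we may assume that $f(p)$ tends to $0$, to $\infty$, or to a positive constant. Then $\PP[X=0]=e^{-f(p)}+o(1)$ follows from Markov's inequality, Chebyshev's inequality, or the method of moments for Poisson convergence, respectively.
\end{proof}

\subsection{Cover-down lemma}
We start with a deterministic way of covering a small set of vertices.

\begin{lemma}\label{lem:cover}
Let $H$ be an $r$-uniform hypergraph, $X\subseteq V(H)$ and $k>0$. For each $v\in X$, let $\mathcal F_v$ be a set of at least $k$ edges containing $v$. Suppose that every set $S$ with $|S|\le2r|X|$ meets at most $k|S|/(4r^2)$ edges in two or more vertices. Then $\bigcup_{v\in X}\mathcal F_v$ contains a matching that covers $X$.
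\end{lemma}
\begin{proof}
Every nonempty $S\subseteq X$ has a vertex that lies in at most $k/2$ edges containing another vertex of $S$. Placing such a vertex last and repeating, we order $X$ so that each $v\in X$ has a family $\mathcal F'_v\subseteq\mathcal F_v$ of at least $k/2$ edges containing no earlier vertex of $X$.

We claim that there are edges $e_v\in\mathcal F'_v$ for which the sets $e_v\setminus\{v\}$ are pairwise disjoint. Apply Theorem~\ref{thm:haxell} with $A$ a disjoint copy of $X$ and $B=V(H)$. If the claim fails, there are a nonempty $X'\subseteq X$ and a set $B'$ of size at most $(2r-3)|X'|$ that meets $e\setminus\{v\}$ for all $v\in X'$ and $e\in\mathcal F'_v$. Then $S=X'\cup B'$ has size less than $2r|X'|$, and it meets at least $k|X'|/(2r)>k|S|/(4r^2)$ edges twice. This is a contradiction.

Now go through $X$ in order, and select $e_v$ whenever $v$ is not yet covered. Suppose that $e_u$ is selected before $e_v$. Then $v\notin e_u$ by the selection rule, and $u\notin e_v$ since $u$ is earlier. Hence $e_u$ and $e_v$ are disjoint.
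\end{proof}

We next reveal part of the process. First reveal the graph $G_{p_1}$, which determines $\Lambda$. Then reveal the labels of the edges meeting $\Lambda$. This determines the set $Y$ consisting of $\Lambda$ and all neighbours of its vertices in $G_{p_3}$. Finally reveal the labels of all edges meeting $Y$. Denote this information by $\mathcal I$. Given $\mathcal I$, the edges of $G-Y$ outside $G_{p_1}$ have independent uniform labels in $(p_1,1]$.

For each $v\in\Lambda$ that lies in a clique of $G_{p_3}$, let $Q_v$ be the first clique containing $v$ to appear, with ties broken by a fixed rule. All the candidates lie inside $Y$, so $\mathcal I$ determines the graph
\[
\widehat G=G_{p_1}\cup\bigcup_vQ_v.
\]
Note that $\widehat G\subseteq G_\tau$ whenever $\tau\ge p_1$.

Independently of the labels, choose disjoint sets $R_0,R_1$ by putting each vertex, independently, in $R_0$ with probability $\rho$ and in $R_1$ with probability $\rho$. Call $(R_0,R_1)$ \emph{useful} for $\mathcal I$ if there is $R\subseteq(R_0\cup R_1)\setminus Y$ such that
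\begin{equation}\label{eq:useful}
\widehat G-R\text{ has a $K_r$-factor},\qquad|R|\ge\rho n/2,\qquad\delta(G^*[R])\ge q|R|/9.
\end{equation}

\begin{lemma}[Cover-down lemma]\label{lem:useful}
With high probability over the labels and $(R_0,R_1)$, the pair $(R_0,R_1)$ is useful for $\mathcal I$.
\end{lemma}
\begin{proof}
With high probability, $|R_0|,|R_1|=(1\pm0.1)\rho n$ and every vertex has at least $\rho\alpha qn/4$ neighbours in $R_1$ in the graph $G^*$. Fix such a pair, and put $k=\rho^r\log n$.

Call a vertex $w$ \emph{poor} if fewer than $2k$ cliques of $G^*_{p_1}$ consist of $w$ and $r-1$ vertices of $R_1$. By Lemma~\ref{lem:count}, $G^*$ has $\Omega(\rho^{r-1}T)$ such cliques, so by~\eqref{eq:window} their expected number in $G_{p_1}$ is some $\mu\ge4k$. By Lemma~\ref{lem:tails}(ii), $w$ is poor with probability at most $e^{-\mu/8}\le n^{-\rho^r/2}$. Thus with high probability there are at most $n^{1-\rho^r/3}$ poor vertices, (P1)--(P4) hold, and $\tau\le p_3$. Assume all this. We cover vertices in three stages.

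\emph{Covering $\Lambda$.} Since $\tau\le p_3$, the clique $Q_v$ is defined for every $v\in\Lambda$. By (P2), these cliques are light and pairwise disjoint. Let $V_0\subseteq Y$ be the set they cover, and let $H$ be the hypergraph of cliques of $G^*_{p_1}-V_0$. For $w\notin V_0$, the cliques of $G^*_{p_1}$ at $w$ meet at most one $Q_v$ in total, since no two vertices of $\Lambda$ are near. By thinness, at most $rL$ of them meet $V_0$.

If $w\notin V_0$ is poor, let $\mathcal F_w$ consist of all edges of $H$ at $w$. For other $w\notin V_0$, let $\mathcal F_w$ consist of the edges of $H$ formed by $w$ and $r-1$ vertices of $R_1$. As $w\notin\Lambda$, in both cases
\[
|\mathcal F_w|\ge\min\{\zeta\log n,2k\}-rL\ge k.
\]

\emph{Covering most vertices.} Let $X_1$ be the union of $Y$, the poor vertices, and all cliques of $G^*_{p_1}$ that contain a poor vertex. By (P1) and (P2), $|X_1|=o(n)$, so $|R_0\setminus X_1|\ge0.8\rho n$. Let $X_2$ be the set of vertices that are $(R_0\setminus X_1)$-atypical in $G^*$. By Lemma~\ref{lem:basic}, $|X_2|=O(\eps^2q^{2r-4}n/\rho)\le\eps qn$. Take a maximal matching $M_1$ in $H-(R_0\cup R_1\cup X_1\cup X_2)$, and let $X_3$ be the set of vertices of this hypergraph that it misses. By (P3), $|X_3|<\delta^2n$.

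\emph{Covering the remainder.} The set $X=(X_1\cup X_2\cup X_3)\setminus V_0$ has size at most $2\delta^2n$. By (P4), Lemma~\ref{lem:cover} gives a matching $M_2\subseteq\bigcup_{w\in X}\mathcal F_w$ that covers $X$. By the definitions of $\mathcal F_w$ and $X_1$, all its edges lie in $X\cup R_1$. So it is vertex-disjoint from $M_1$.

Let $R$ be the set of vertices not covered by $M_1$, $M_2$ or the cliques $Q_v$. Then $\widehat G-R$ has a $K_r$-factor, and
\[
R_0\setminus(X_1\cup X_2)\subseteq R\subseteq(R_0\cup R_1)\setminus(X_1\cup X_2).
\]
In particular, $R$ avoids $Y$ and $\rho n/2\le|R|\le3\rho n$. As $R$ also avoids $X_2$,
\[
\delta(G^*[R])\ge q|R_0\setminus X_1|/2-|X_2|\ge\rho qn/3\ge q|R|/9.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:triangle} and~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps_1,C_1$ be given by Theorem~\ref{thm:spread} with $1/9$ in place of $\alpha$. These constants depend only on $r$, and in particular not on $\rho$.

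By Lemma~\ref{lem:useful} and Markov's inequality, with high probability $\mathcal I$ is such that $(R_0,R_1)$ is useful with conditional probability at least $1/2$. Fix such an $\mathcal I$. Let $\mathcal F$ be the family of all $K_r$-factors of the graphs $G^*[R]$, where $R\subseteq V\setminus Y$ ranges over the sets for which $\widehat G-R$ has a $K_r$-factor. This family is determined by $\mathcal I$.

We define a random $F\in\mathcal F$. Sample $(R_0,R_1)$ conditioned on being useful, and take $R$ as in~\eqref{eq:useful}. Then $r$ divides $|R|$, and $G^*[R]$ is $(q,2\beta)$-bijumbled with $2\beta\le(4\eps/\rho)q^{r-1}|R|\le\eps_1q^{r-1}|R|$. Sample a $K_r$-factor $F$ of $G^*[R]$ from the distribution of Theorem~\ref{thm:spread}. If $F$ contains $t\ge1$ given disjoint cliques, then their $rt$ vertices lie in $R_0\cup R_1$. So this event has probability at most
\[
2(2\rho)^{rt}\Bigl(\frac{C_1}{q^h(\rho n/2)^{r-1}}\Bigr)^t\le\Bigl(\frac{4^rC_1\rho}{T}\Bigr)^t.
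\]
That is, $F$ is $\kappa$-spread with $\kappa=4^rC_1\rho/T$.

Put $p=\eta^2p_0$. Since $\rho\ll\eta,1/r$, we have
\[
\frac{p^h}{4L+4}=\frac{\eta^{2h}\log n}{(4L+4)T}\ge C_0\kappa\log n.
\]
By Theorem~\ref{thm:fknp} and Lemma~\ref{lem:couple}, a fresh copy of $G^*_p$ contains all the cliques of some member of $\mathcal F$ with probability $1-o(1)$, uniformly in $\mathcal I$. This property is increasing and depends only on the edges of $G^*-Y$. Given $\mathcal I$, these edges lie in $G_{p_2}$ independently, each with probability at least $p_2-p_1$, which is at least $p$ by~\eqref{eq:gap}. So with high probability $G_{p_2}$ contains a member of $\mathcal F$, and then $\widehat G\cup G_{p_2}$ has a $K_r$-factor.

By Lemma~\ref{lem:poisson}, with high probability $\tau>p_2$, in which case $\widehat G\cup G_{p_2}\subseteq G_\tau$. This proves (i). No $K_r$-factor exists before time $\tau$, so (ii) follows from (i) and Lemma~\ref{lem:poisson}.
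\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Apply Theorem~\ref{thm:main} with $r=3$, $\alpha=1$, $q=d/n$ and $\beta=\lambda$. This gives (i). By bijumbledness, $t_v=\frac12e(N(v),N(v))=(1\pm\nu)d^3/(2n)$. Hence $f(p)\le e^{-\omega(n)}$ in case (ii), and $f(p)\ge e^{\omega(n)}$ in case (iii).
\end{proof}

\section{Concluding remarks}\label{sec:end}
A $\kappa$-spread distribution gives each $K_r$-factor probability at most $\kappa^{n/r}$. So Theorem~\ref{thm:spread} has the following consequence for counting.

\begin{coro}
Every graph as in Theorem~\ref{thm:spread} has at least $\bigl(q^{\binom r2}n^{r-1}/C\bigr)^{n/r}$ different $K_r$-factors. In particular, for large $n$ divisible by $3$, every $(n,d,\lambda)$-graph with $\lambda\le\eps d^2/n$ has at least $(d^3/(Cn))^{n/3}$ triangle factors.
\end{coro}

This removes the logarithm from the corresponding bound in~\cite{CCHZ}. For $(n,d,\lambda)$-graphs it is optimal up to the value of $C$, since no graph has more than $(\max_vt_v)^{n/r}$ different $K_r$-factors.

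For $r\ge4$ we do not know whether the condition $\beta\le\eps q^{r-1}n$ is optimal; see~\cite{Morris} for the same problem for a single copy of $K_r$. Finally, the upper bound on the degrees is used only in Sections~\ref{sec:couple} and~\ref{sec:hit}, which suggests the following question.

\begin{question}
Does Theorem~\ref{thm:main}\textup{(i)} remain true without the assumption $\Delta(G)\le qn/\alpha$?
\end{question}

\end{document}
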